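\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{One-pass linear solution to the word problem for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that 3-manifold groups have word problem solvable in linear time on a multi-tape Turing machine, which strengthens the $O(n\log^3 n)$ bound of Sisto and Zbinden. For admissible graphs of groups, and hence for graph manifolds, we use the naive algorithm that reads the word once and performs each reduction as soon as it appears. The main point is that the edge group elements produced by these reductions have linear total length.
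\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem.

\begin{thm}\label{thm:3_mflds}
For every closed connected oriented 3-manifold $M$, there is a multi-tape Turing machine that solves the word problem in $\pi_1(M)$ in time $O(n)$.
\end{thm}

With $O(n\log^3 n)$ in place of $O(n)$, this is the main theorem of Sisto and Zbinden \cite{SZ}. They use geometrisation and earlier algorithms to reduce it to two cases, namely graph manifolds and free products. They treat both by $O(\log n)$ rounds of a procedure called middle derivation, in which a counter limits how far each cancellation may spread. They also record a divide-and-conquer alternative for free products, due to Schleimer \cite[Section 5.4]{SZ}. For $Sol$ manifolds they rely on the matrix algorithm of \cite{OS}. More recently, Wise \cite{Wise} and Wu and Ye \cite{WY} showed that all 3-manifold groups are linear. This does not directly give a nearly-linear algorithm, since the entries of Wise's matrices are polynomials whose degree can grow linearly with the length of the word, and we do not use it.

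We keep the case division of \cite{SZ}, but replace the rounds by a single pass. To do so we ask a little more of every algorithm: it should read its input one letter at a time and know the answer for each prefix, while using linear time in total. We call such a machine a \emph{tracker}, see Definition \ref{def:tracker}. Graph manifolds are covered by the next theorem, which concerns the admissible graphs of groups of Croke and Kleiner \cite{CK}. The bound for these groups in \cite[Theorem 1.2]{SZ} is $O(n\log n)$.

\begin{thm}\label{thm:admissible}
The fundamental group of an admissible graph of groups has a tracker. In particular, its word problem is solvable in time $O(n)$.
\end{thm}

The algorithm reads from left to right. Whenever it meets a subword that crosses an edge, spells an element of the edge group and crosses back, it replaces the subword by the corresponding element on the near side of the edge. For free products this is the ``one iteration'' algorithm of \cite[Section 4.2]{SZ}, which is shown there to be slow if every membership test is run from scratch. Trackers remove the cost of testing.

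The remaining danger is that a long element of an edge group gets rewritten many times as it is passed across successive edges. Such an element has two coordinates, one along the fibre of each adjacent piece, and crossing the edge exchanges them. We show that, up to an error which can be charged to the input, each piece passes on the coordinate along its own fibre and forgets the other one (Lemma \ref{lem:key}). Therefore no contribution survives two consecutive pieces, and the total cost of rewriting is linear.

For free products there is nothing to rewrite, and we get the following.

\begin{prop}\label{prop:free_product}
A free product of finitely many groups with trackers has a tracker.
\end{prop}

This replaces \cite[Proposition 1.3]{SZ}, which allows arbitrary algorithms in the factors at the price of a logarithm, and which we do not reprove. Its proof only uses the folklore device of suspending a computation on a stack. No result of \cite{SZ} is used in this paper. As in \cite{SZ}, we quote geometrisation, the known algorithms for nilpotent groups and right-angled Artin groups, and the virtual specialness of mixed manifolds. For Theorem \ref{thm:admissible} we only quote standard facts about graphs of groups and hyperbolic groups.

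\subsection{Outline}

Section \ref{sec:prelim} introduces trackers and fixes notation for graphs of groups. In Section \ref{sec:aux} we build trackers for central extensions of hyperbolic groups and for $Sol$ manifolds, and we deduce Theorem \ref{thm:3_mflds} from Theorem \ref{thm:admissible} and Proposition \ref{prop:free_product}. Section \ref{sec:one_pass} describes the one-pass algorithm and proves Proposition \ref{prop:free_product}. Section \ref{sec:admissible} bounds its running time in the admissible case, which proves Theorem \ref{thm:admissible}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Turing machines and trackers}

Our machines are deterministic and have finitely many tapes. A \emph{counter} is an integer stored in unary on a stack, so that changing it by a bounded amount and comparing it with $0$ take constant time. Generating sets are finite and symmetric, and in equations a word stands for the element it represents. Implied constants never depend on the input.

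\begin{defn}\label{def:tracker}
Let $G$ be a finitely generated group, and let $E\leq G$ be free abelian with a fixed finite basis. A \emph{tracker for $(G,E)$} is a machine which is fed a word in the generators of $G$ one letter at a time, and which has the following properties.
\begin{enumerate}
\item Before asking for a new letter, it reports whether the word fed so far represents an element of $E$.
\item After a positive report, it can be asked to output the coordinates of this element in unary and halt.
\item If it has been fed $n$ letters, then its total running time, output included, is $O(n+1)$.
\end{enumerate}
A \emph{tracker for $G$} is a tracker for $(G,\{1\})$.
\end{defn}

For $g\in E$, we write $|g|$ for the sum of the absolute values of its coordinates.

\begin{lem}\label{lem:virtual}
Having a tracker does not depend on the generating set, and it passes to finitely generated subgroups and to finite-index overgroups.
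\end{lem}

\begin{proof}
For the first two claims, substitute a fixed word for each generator. Now let $H$ have a tracker and finite index in $G$, and choose right coset representatives, including $1$. Having read $w$, keep the representative $c$ of $Hw$ in the state. On reading a letter $s$, let $c'$ represent $Hcs$ and feed a fixed word for $csc'^{-1}$ to the tracker for $H$. At all times the word fed represents $wc^{-1}$. So $w=1$ exactly when $c=1$ and the report is positive.
\end{proof}

\begin{rem}\label{rem:suspend}
A single machine can run nested copies of finitely many given machines, with a constant factor of overhead. Indeed, simulate each tape by two stacks, holding the cells on either side of the head. To suspend the running copy and start a new one, save the state on an extra stack and push a marker on every stack. The new copy treats the markers as the bottoms of its stacks. To delete it and resume the previous copy, pop everything down to and including the markers. This takes time proportional to the time for which the deleted copy ran, plus a constant.
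\end{rem}

\subsection{Graphs of groups}

Let $\Gamma$ be a finite connected graph with a base vertex $\mu_0$. An edge $\alpha$ runs from $\alpha^-$ to $\alpha^+$, and its reverse is $\bar\alpha\neq\alpha$. A graph of groups $\mc G$ over $\Gamma$ consists of a group $G_\mu$ for each vertex $\mu$, a subgroup $E_\alpha\leq G_{\alpha^+}$ for each edge $\alpha$, and isomorphisms $\iota_\alpha\colon E_\alpha\to E_{\bar\alpha}$ with $\iota_{\bar\alpha}=\iota_\alpha^{-1}$. Our vertex groups are finitely generated, and we fix disjoint generating sets $S_\mu$. The \emph{path group} is obtained from the free product of the $G_\mu$ by adding generators $t_\alpha$ and relations
\[
t_{\bar\alpha}=t_\alpha^{-1},\qquad t_\alpha\, g\, t_{\bar\alpha}=\iota_\alpha(g)\quad\text{for } g\in E_\alpha .
\]

A \emph{path word} is a word $u_0t_{\alpha_1}u_1\cdots t_{\alpha_r}u_r$, where $\alpha_1,\dots,\alpha_r$ is an edge path starting at $\mu_0$, $u_0$ is a word in $S_{\mu_0}$, and $u_i$ is a word in $S_{\alpha_i^+}$ for $i\geq1$. It is a \emph{loop word} if the path ends at $\mu_0$. The elements of the path group represented by loop words form the group $\pi_1(\mc G)$. A \emph{pinch} is a subword $t_{\alpha_i}u_it_{\alpha_{i+1}}$ with $\alpha_{i+1}=\bar\alpha_i$ and $u_i\in E_{\alpha_i}$. We need the normal form theorem in the following form.

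\begin{thm}[{\cite[I.5.2, Theorem 11]{Serre}}]\label{thm:normal_form}
A loop word without pinches represents the identity if and only if $r=0$ and $u_0=1$ in $G_{\mu_0}$.
\end{thm}

\subsection{Admissible graphs of groups}

The next definition is that of \cite[Definition 2.3]{SZ}, in our notation.

\begin{defn}\label{def:admissible}
A graph of groups with at least one edge is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item Each $G_\mu$ has a central element $z_\mu$ of infinite order such that $F_\mu=G_\mu/\langle z_\mu\rangle$ is a non-elementary hyperbolic group.
\item Each $E_\alpha$ is isomorphic to $\Z^2$ and is the preimage of an infinite cyclic subgroup $\langle a_\alpha\rangle\leq F_{\alpha^+}$.
\item\label{item:independent} The elements $z_{\alpha^+}$ and $o_\alpha:=\iota_{\bar\alpha}(z_{\alpha^-})$ of $E_\alpha$ are linearly independent.
\item For each $\mu$, the subgroups $\langle a_\alpha\rangle$ with $\alpha^+=\mu$ form a \emph{malnormal family} in $F_\mu$. That is, $g\langle a_\alpha\rangle g^{-1}\cap\langle a_\beta\rangle$ is finite unless $\alpha=\beta$ and $g\in\langle a_\alpha\rangle$.
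\end{enumerate}
\end{defn}

By \eqref{item:independent}, the pair $z_{\alpha^+},o_\alpha$ is a basis of $E_\alpha\otimes\Q$; it is also used in \cite[Lemma 2.4]{SZ} and \cite{Wise}. Let $\lambda_\alpha,\kappa_\alpha\colon E_\alpha\to\Q$ be the coordinates along $z_{\alpha^+}$ and $o_\alpha$ respectively. The map $\iota_\alpha$ sends $z_{\alpha^+}$ to $o_{\bar\alpha}$ and $o_\alpha$ to $z_{\alpha^-}$, so
\begin{equation}\label{eq:swap}
\lambda_{\bar\alpha}\circ\iota_\alpha=\kappa_\alpha .
\end{equation}

Cyclic subgroups of hyperbolic groups are quasiconvex \cite[III.$\Gamma$.3.6 and 3.10]{BH}. Hence a non-elementary hyperbolic group is hyperbolic relative to any finite malnormal family of infinite cyclic subgroups \cite[Theorem 7.11]{Bow}. By \cite[Theorems 1.5 and 2.34]{Osin}, this amounts to the following linear isoperimetric inequality.

\begin{thm}[Bowditch, Osin]\label{thm:isoperimetric}
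Let $F$ be a non-elementary hyperbolic group generated by a finite alphabet $S$, and let $\{\langle a_\beta\rangle\}$ be a finite malnormal family of infinite cyclic subgroups. Let $P$ be the free group on $S$ and new letters $b_\beta$, and let $N$ be the kernel of the map $P\to F$ given by $b_\beta\mapsto a_\beta$. Then there are a finite set $R\subset N$ and a constant $C$ with the following property. If $W\in N$ is a product of $m$ factors, each of which is a letter of $S$ or a power of some $b_\beta$, then $W$ is a product of at most $Cm$ conjugates of elements of $R^{\pm1}$.
\end{thm}

\section{Auxiliary trackers and the word problem for 3-manifold groups}\label{sec:aux}

Our first tracker is Dehn's algorithm with two known additions. Extra rules at the start of the word deal with a subgroup, as in \cite{GS,CHR}, and counters record the error made by each rule, as in \cite[Proposition 3.2]{SZ}.

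\begin{prop}\label{prop:dehn}
Let $G$ be a finitely generated group and let $Z\leq E\leq G$, where $Z$ is central in $G$ and $E$ is free abelian of finite rank. If $F=G/Z$ is hyperbolic and $H=E/Z$ is quasiconvex in $F$, then $(G,E)$ and $G$ have trackers.
\end{prop}

\begin{proof}
Give $F$ the generators coming from $G$. Let its Cayley graph be $\delta$-hyperbolic, let $H$ be $Q$-quasiconvex, and fix an integer $k>8\delta+Q+1$. Consider the following rules, where $p$ and $q$ are words with $|q|<|p|\leq k$ and $p=yq$ in $G$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in Z$, then a subword $p$ may be replaced by $q$.
\item If $y\in E$, then a prefix $p$ may be replaced by $q$.
\end{enumerate}
There are finitely many rules. Call a word \emph{irreducible} if none of them applies to it.

We claim that an irreducible word $u$ representing an element of $E$ is empty. If $0<|u|\leq k$, then (b) applies with $p=u$ and $q$ empty. So suppose $|u|>k$. By (a), all subwords of $u$ of length at most $k$ are geodesic in $F$. Hence the path labelled by $u$ stays within $2\delta$ of a geodesic between its endpoints \cite[Theorem III.H.1.13]{BH}, and so within $2\delta+Q<k$ of $H$. The prefix $p$ of length $k$ therefore lies in $Eq$ for some shorter word $q$, and (b) applies. This proves the claim.

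The machine stores an element $e\in E$ in counters, an irreducible word $u$ on a stack, and a word $x$ of pending letters on a second stack. The word $w$ fed so far satisfies $w=eux$ in $G$. A new letter is placed in $x$. While $x$ is non-empty, the machine moves the first letter of $x$ to the end of $u$. If a rule now applies to $u$, then its left side $p$ is a suffix of $u$, so it can be found in constant time. In that case the machine removes $p$ from $u$, puts $q$ at the front of $x$, and multiplies $e$ by $y$. This preserves $w=eux$, because $y$ is central in case (a) and $p$ is all of $u$ in case (b). What remains of $u$ is a prefix of an irreducible word, so it is irreducible.

Each use of a rule decreases $|u|+|x|$. Hence, for $n$ input letters, rules are used at most $n$ times and at most $kn$ letters are moved. The total time is $O(n+1)$, and $|e|=O(n)$. Once $x$ is empty, the claim shows that $w\in E$ exactly when $u$ is empty, and then $w=e$. In particular, $w=1$ exactly when $u$ is empty and all counters vanish.
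\end{proof}

The second tracker performs addition with carries. The idea is familiar from numeration in Pisot bases \cite{Frougny}; compare also the real-time algorithm for solvable Baumslag--Solitar groups in \cite{HoltRover}.

\begin{prop}\label{prop:sol}
If $A\in GL_2(\Z)$ has no eigenvalue of modulus $1$, then $\Z^2\rtimes_A\Z$ has a tracker.
\end{prop}

\begin{proof}
The eigenvalues of $A$ are real and irrational. By Lemma \ref{lem:virtual} we may replace $A$ by a large even power, and so assume that $A$ has determinant $1$ and trace $T\geq7$. Let $t$ generate the $\Z$ factor, let $v$ be a non-trivial element of $\Z^2$, and set $v_j=t^jvt^{-j}$. Since $v_0$ and $v_1$ are linearly independent, $\langle v,t\rangle$ has finite index, and it is enough to treat this subgroup. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:carry}
v^{\epsilon T}=t^{-1}v^\epsilon t^2v^\epsilon t^{-1}\qquad\text{for }\epsilon=\pm1 .
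\end{equation}

Call an integer $d$ a \emph{digit} if $|d|\leq T-3$. We claim that a finite product $\prod v_j^{d_j}$ with digit exponents is trivial only if all $d_j$ vanish. Indeed, suppose that the product is trivial. Divide the Laurent polynomial $\sum d_jX^j$ by $X^2-TX+1$. The remainder $r_0+r_1X$ vanishes because $v_0$ and $v_1$ are independent. Hence $d_j=q_{j-1}-Tq_j+q_{j+1}$ for a finitely supported sequence of integers $q_j$. If this sequence were non-zero, then an index $j$ maximising $|q_j|$ would give $|d_j|\geq T-2$, a contradiction.

The machine stores digits $d_j$ on a tape, with the head at position $h$, and a word $x$ of pending letters on a stack. The word $w$ fed so far satisfies $w=\big(\prod v_j^{d_j}\big)t^hx$. A new letter is placed in $x$. While $x$ is non-empty, the machine removes its first letter and acts as follows.
\begin{itemize}
\item If the letter is $t^\epsilon$, it adds $\epsilon$ to $h$.
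\item If the letter is $v^\epsilon$ and $d_h\neq\epsilon(T-3)$, it adds $\epsilon$ to $d_h$.
\item If the letter is $v^\epsilon$ and $d_h=\epsilon(T-3)$, it \emph{carries}: it sets $d_h=-2\epsilon$ and puts the right side of \eqref{eq:carry} at the front of $x$.
\end{itemize}
All three moves preserve the formula for $w$, the last one because $\epsilon(T-3)+\epsilon=-2\epsilon+\epsilon T$.

Let $\Phi$ be the sum of $\sum|d_j|$ and the number of letters $v^{\pm1}$ in $x$. An input letter increases $\Phi$ by at most $1$, and the first two moves do not increase it. A carry changes it by $2-(T-3)+1\leq-1$. So $n$ input letters cause at most $n$ carries and at most $7n$ moves. The machine also keeps $h$ and $\sum|d_j|$ in counters. By the claim, once $x$ is empty we have $w=1$ exactly when both counters vanish.
\end{proof}

We can now deduce the main theorem from Theorem \ref{thm:admissible} and Proposition \ref{prop:free_product}, whose proofs occupy the last two sections.

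\begin{proof}[Proof of Theorem \ref{thm:3_mflds}]
We show that $\pi_1(M)$ has a tracker. By the prime decomposition and Proposition \ref{prop:free_product}, we may assume that $M$ is prime. By Lemma \ref{lem:virtual}, we are free to pass to finite covers. Geometrisation leaves the following cases, see \cite[Chapter 1]{AFW} and \cite{Scott}.
\begin{itemize}
\item \emph{$M$ is modelled on $S^3$, $S^2\times\R$, $\R^3$ or $Nil$.} Then $\pi_1(M)$ is virtually nilpotent. Finitely generated nilpotent groups have real-time word problem \cite{HoltRees}. This means that there is a machine which makes a bounded number of moves per input letter and has the answer when the last letter has been processed. Such a machine is a tracker.
\item \emph{$M$ is modelled on $\mathbb H^3$, $\mathbb H^2\times\R$ or $\widetilde{SL}_2(\R)$.} Then $\pi_1(M)$ is hyperbolic, or virtually a central extension of a hyperbolic surface group by $\Z$. Apply Proposition \ref{prop:dehn} with $E=Z$ trivial or infinite cyclic.
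\item \emph{$M$ is modelled on $Sol$.} Then a finite cover is a torus bundle with Anosov monodromy, and Proposition \ref{prop:sol} applies.
\item \emph{$M$ is non-geometric and has a hyperbolic piece.} Then $\pi_1(M)$ is virtually special \cite[Theorem 1.1]{PW}, so a finite-index subgroup embeds in a finitely generated right-angled Artin group \cite{HW}. The piling algorithm of \cite[Section 2.1]{CGW} is a tracker for the latter group. It keeps one stack per generator, each input letter pushes or pops at most one symbol on each stack, and the word read so far is trivial exactly when all stacks are empty.
\item \emph{$M$ is a non-geometric graph manifold.} By \cite[Lemma 2.1]{KL}, a finite cover is obtained by gluing products $\Sigma\times S^1$ along their boundary tori, where each $\Sigma$ is an orientable surface of genus at least $2$, and the two fibres on each torus have distinct slopes. The boundary subgroups of the free group $\pi_1(\Sigma)$ form a malnormal family. So the resulting graph of groups is admissible, and Theorem \ref{thm:admissible} applies.\qedhere
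\end{itemize}
\end{proof}

\section{The one-pass algorithm and free products}\label{sec:one_pass}

In this section $\mc G$ is a graph of groups whose edge groups are free abelian of finite rank. We assume that we have trackers for $G_{\mu_0}$ and for all pairs $(G_{\alpha^+},E_\alpha)$.

The algorithm reads a path word and maintains a stack of nested copies of these trackers, which we call \emph{frames}. At the start there is only the \emph{root}, which is a tracker for $G_{\mu_0}$. Every other frame is labelled by an edge $\alpha$ and is a tracker for $(G_{\alpha^+},E_\alpha)$. Each input letter is processed by one of the following steps.
\begin{enumerate}[label=\Alph*)]
\item If the letter is a generator of a vertex group, \textbf{feed} it to the top frame.
\item If the letter is $t_{\bar\alpha}$, and the top frame $f$ has label $\alpha$ and gives a positive report, \textbf{close} $f$. That is, ask $f$ for its element $g_f\in E_\alpha$, delete $f$, and feed a word for $\iota_\alpha(g_f)$ to the frame below.
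\item Otherwise the letter is some $t_\beta$. \textbf{Open} a new top frame with label $\beta$. We call it a \emph{child} of the frame below.
\end{enumerate}
In Step B, the word for $\iota_\alpha(g_f)$ is obtained from the coordinates of $g_f$ by substituting a fixed word for the image of each basis element. It has length $O(|g_f|)$.

\begin{lem}\label{lem:one_pass}
Suppose that the algorithm has processed a path word $w$ of length $n$.
\begin{enumerate}
\item If $w$ is a loop word, then $w=1$ if and only if the root is the only frame and its report is positive.
\item The time used is $O\big(n+1+\sum_f|g_f|\big)$, where $f$ ranges over the frames closed so far.
\end{enumerate}
Consequently, if $\sum_f|g_f|=O(n)$ for all path words, then $\pi_1(\mc G)$ has a tracker.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be the labels of the frames above the root, and let $u_0,\dots,u_r$ be the words fed to the $r+1$ frames. By induction, $u_0t_{\alpha_1}u_1\cdots t_{\alpha_r}u_r$ is a path word without pinches, which ends at the same vertex as $w$ and equals $w$ in the path group. Indeed, Step A only changes $u_r$. Step B applies a defining relation to the pinch $t_{\alpha_r}u_rt_{\bar\alpha_r}$, and among the surviving words it only changes the last one. Step C appends $t_\beta$ only when this creates no pinch. So (1) follows from Theorem \ref{thm:normal_form}.

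At most $n+1$ frames are ever created, and together they are fed $O\big(n+\sum_f|g_f|\big)$ letters. So (2) follows from Definition \ref{def:tracker} and Remark \ref{rem:suspend}.

For the last assertion, replace each generator of $\pi_1(\mc G)$ by a fixed loop word, and use (1) to report after each generator.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free_product}]
A free product is the fundamental group of a tree of groups with trivial edge groups. All $g_f$ are then trivial, and Lemma \ref{lem:one_pass} applies.
\end{proof}

\section{The running time for admissible graphs of groups}\label{sec:admissible}

In this section $\mc G$ is admissible.

\subsection{An estimate in a single vertex group}

The first inequality below is a case of Osin's bound on isolated components \cite[Lemma 2.27]{Osin}. The second is in the spirit of the quasimorphisms used in \cite{HRSS}. We derive both from Theorem \ref{thm:isoperimetric} in the same way. The point is that the bounds depend on the number of factors, and not on their lengths.

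\begin{lem}\label{lem:key}
There is a constant $K$ with the following property. Let $\alpha$ be an edge, let $\mu=\alpha^+$, and let $g=g_1\cdots g_m\in E_\alpha$. Suppose that there is a set of indices $I$ such that
\begin{itemize}
\item for $i\notin I$, we have $g_i\in S_\mu$;
\item for $i\in I$, we have $g_i\in E_{\beta_i}$, where $\beta_i$ is an edge with $\beta_i^+=\mu$;
\item if $i\in I$ and $\beta_i=\alpha$, then $g_1\cdots g_{i-1}\notin E_\alpha$.
\end{itemize}
Then
\[
|\kappa_\alpha(g)|\leq Km\qquad\text{and}\qquad\Big|\lambda_\alpha(g)-\sum_{i\in I}\lambda_{\beta_i}(g_i)\Big|\leq Km .
\]
\end{lem}

\begin{proof}
There are finitely many edges, so we may fix $\alpha$. We may also assume $m\geq1$. Write $z=z_\mu$, and let $P$, $N$, $R$, $C$ be given by Theorem \ref{thm:isoperimetric} for $F_\mu$, the alphabet $S_\mu$ and the $a_\beta$ with $\beta^+=\mu$. Fix a lift of each $a_\beta$ to $E_\beta$, and denote it also by $b_\beta$. This lifts $P\to F_\mu$ to a homomorphism $P\to G_\mu$, and $E_\beta=\langle b_\beta\rangle\times\langle z\rangle$. Write
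\[
g=b_\alpha^{k}z^{\ell}\qquad\text{and}\qquad g_i=b_{\beta_i}^{k_i}z^{\ell_i}\quad\text{for } i\in I .
\]
Let $W\in P$ be obtained from $g_1\cdots g_m$ by replacing $g_i$ with $b_{\beta_i}^{k_i}$ for each $i\in I$, and then appending $b_\alpha^{-k}$. We have $W\in N$, so $W$ is a product of at most $C(m+1)\leq2Cm$ conjugates of elements of $R^{\pm1}$. Therefore:
\begin{equation}\label{eq:star}
\text{if a homomorphism $\phi\colon N\to\Q$ is bounded on the $P$-conjugates of $R$, then $\phi(W)=O(m)$.}
\end{equation}
We apply this to two homomorphisms, neither of which depends on the $g_i$.

\emph{First inequality.} Consider the Cayley graph of $F_\mu$ with edges labelled by the free generators of $P$. Let $L$ be the line formed by the edges labelled $b_\alpha$ from $a_\alpha^j$ to $a_\alpha^{j+1}$, for $j\in\Z$. A word representing an element of $N$ traces a loop based at $1$. Let $\phi$ be the signed number of times that this loop traverses an edge of $L$. This number is unchanged by free reduction and is additive under concatenation of loops, so $\phi$ is a homomorphism on $N$. For $r\in R$ and $p\in P$, the loop of $prp^{-1}$ traverses the path of $p$ once in each direction, so $|\phi(prp^{-1})|$ is at most the length of $r$. Hence \eqref{eq:star} applies.

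The last factor of $W$ runs along $L$ from $a_\alpha^k$ to $1$, and contributes $-k$ to $\phi(W)$. Any other factor that uses the label $b_\alpha$ comes from an index with $\beta_i=\alpha$. By hypothesis it runs in a coset of $\langle a_\alpha\rangle$ different from $\langle a_\alpha\rangle$, so it misses $L$. Thus $k=-\phi(W)=O(m)$. Since $\kappa_\alpha(z)=0$, we get $\kappa_\alpha(g)=k\,\kappa_\alpha(b_\alpha)=O(m)$.

\emph{Second inequality.} The image in $G_\mu$ of any $V\in N$ is $z^{\nu(V)}$ for a unique integer $\nu(V)$. Since $z$ is central, the homomorphism $\nu$ is invariant under conjugation by $P$, and $\nu(W)=\ell-\sum_{i\in I}\ell_i$. Let $\theta\colon P\to\Q$ be the homomorphism that vanishes on $S_\mu$ and sends each $b_\beta$ to $\lambda_\beta(b_\beta)$. Then $\nu-\theta$ is a conjugation-invariant homomorphism on $N$, so \eqref{eq:star} applies to it. Since $\lambda_\beta(z)=1$ for every $\beta$, we have
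\[
(\nu-\theta)(W)=\big(\ell+k\,\lambda_\alpha(b_\alpha)\big)-\sum_{i\in I}\big(\ell_i+k_i\,\lambda_{\beta_i}(b_{\beta_i})\big)=\lambda_\alpha(g)-\sum_{i\in I}\lambda_{\beta_i}(g_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:admissible}}

Proposition \ref{prop:dehn} provides the trackers required in Section \ref{sec:one_pass}, because each $\langle a_\alpha\rangle$ is quasiconvex. Run the algorithm on a path word of length $n$. By Lemma \ref{lem:one_pass}, it suffices to show that $\sum_f|g_f|=O(n)$, where $f$ ranges over the closed frames.

Let $f$ be a closed frame with label $\alpha$, and set $\kappa_f=|\kappa_\alpha(g_f)|$ and $\lambda_f=|\lambda_\alpha(g_f)|$. The element $g_f$ is the product of the \emph{items} fed to $f$. An item is either an input letter fed in Step A, or an element $\iota_\gamma(g_c)\in E_{\bar\gamma}$ fed in Step B on closing a child $c$ of $f$ with label $\gamma$. Let $m_f$ be the number of items. Charge an item of the first kind to the letter itself, and an item of the second kind to the letter that opened $c$. No input letter is charged twice, so
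\[
\sum_f m_f\leq n .
\]

Suppose that a child $c$ of $f$ has label $\gamma$ with $\bar\gamma=\alpha$. Then $c$ was opened by the letter $t_{\bar\alpha}$ while $f$ was on top. Step B was not taken at that moment, so the product of the earlier items of $f$ does not lie in $E_\alpha$. Hence Lemma \ref{lem:key} applies to the items of $f$. By \eqref{eq:swap}, the item coming from any child $c$, with label $\gamma$, satisfies $|\lambda_{\bar\gamma}(\iota_\gamma(g_c))|=\kappa_c$. We obtain
\[
\kappa_f\leq Km_f\qquad\text{and}\qquad\lambda_f\leq Km_f+\sum_{c\text{ child of }f}\kappa_c .
\]
Summing the first inequality gives $\sum_f\kappa_f\leq Kn$. Every frame is a child of at most one frame, so summing the second gives $\sum_f\lambda_f\leq2Kn$. Finally, $\kappa_\alpha$ and $\lambda_\alpha$ are linear coordinates on $E_\alpha\otimes\Q$, so $|g_f|=O(\kappa_f+\lambda_f)$. Therefore $\sum_f|g_f|=O(n)$.\qed

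\end{document}
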